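\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Chaotic isolated singularities]{Elliptic equations with Hardy potentials and gradient-dependent absorption:\\ chaotic isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of arbitrary sign of
\[
\Delta u+(2-N-2\rho)\frac{x\cdot\nabla u}{|x|^2}+\frac{\lambda}{|x|^2}u=|x|^\theta|u|^{q-1}u\,|\nabla u|^m\quad\text{in }\R^N\setminus\{0\},
\]
where $q>0$, $m\geq0$ and $m+q>1$. For all such exponents with $m\notin\{0,2\}$ and all $\rho,\lambda\in\R$, we prove that the singularity at zero can be chaotic in high dimensions, for an unbounded open set of $\theta$. One and the same equation has solutions whose angular profile follows, with prescribed accuracy and at all scales, any given curve in an $n$-dimensional family of spherical harmonics. It follows that the scaling flow has positive entropy, that there are infinitely many discretely self-similar solutions, and that some solutions have no discretely self-similar blow-up limit. The same holds for the model equation $\Delta u=|u|^{q-1}u|\nabla u|^m$, for every $m\in(0,1]$ and an open set of $q$. The condition on $m$ is sharp: for the Laplacian, all blow-up limits are self-similar for every $N\geq3$ and $\theta>m-2$ if and only if $m\in\{0,2\}$.
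\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Isolated singularities of elliptic equations with absorption are usually classified in two steps. One shows that a solution, magnified near the singular point, approaches the set of self-similar solutions, and one then describes this set. For $\Delta u=|u|^{q-1}u$, the programme goes back to V\'eron \cite{V81}. Chen, Matano and V\'eron \cite{CMV} completed it in the plane for solutions of arbitrary sign. In higher dimensions, an energy identity still gives the first step (see \cite{V96}), and the difficulty lies in the uniqueness of the limit.

Much work has gone into finding out how this picture changes in the presence of a Hardy potential or of a gradient term; see \cite{BC,BGV,CCM,CC,C,CF1}. Most recently, C\^irstea and F\u arc\u a\c seanu \cite{CF2} combined the two and found eleven asymptotic profiles for the positive radial solutions. We show that, for sign-changing solutions, a gradient factor in the absorption can destroy the first step of the programme.

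We consider the $C^2$ solutions of
\begin{equation}\label{eq}
\mathbb L_{\rho,\lambda}(u):=\Delta u+(2-N-2\rho)\frac{x\cdot\nabla u}{|x|^2}+\frac{\lambda}{|x|^2}u=|x|^\theta|u|^{q-1}u\,|\nabla u|^m\quad\text{in }\Omega\setminus\{0\},
\end{equation}
where $\Omega$ is $\R^N$ or a ball $B_R(0)$. For $u>0$, this is the equation of \cite{CF2}. Our standing assumption is that $\rho,\lambda,\theta\in\R$ and
\begin{equation}\label{cond}
q>0,\qquad m\geq0,\qquad \kappa:=m+q-1>0.
\end{equation}
Let $\Sp=\Sp^{N-1}$ and let $\|\cdot\|_2$ be the norm of $L^2(\Sp)$. We always associate with $u$ the function $v$ given by
\[
u(x)=|x|^{-\Theta}v(t,x/|x|),\qquad t=\log\frac1{|x|},\qquad \Theta:=\frac{\theta+2-m}{\kappa}.
\]
With $\ell:=\Theta^2+2\rho\Theta+\lambda$, equation \eqref{eq} becomes
\begin{equation}\label{cyl}
\mathcal Lv:=v_{tt}+2(\rho+\Theta)v_t+\Delta_{\Sp}v+\ell v=\mathcal N_\Theta(v,v_t),
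\end{equation}
where
\[
\mathcal N_\Theta(v,v^1):=|v|^{q-1}v\left[(v^1+\Theta v)^2+|\nabla_\Sp v|^2\right]^{m/2}.
\]
The scalings $u\mapsto j^\Theta u(j\,\cdot)$, $j>0$, which preserve \eqref{eq}, are the translations in $t$. We call $u$ \emph{self-similar} if $v$ is independent of $t$, and \emph{discretely self-similar} if $v$ is periodic in $t$. A \emph{blow-up limit} of $u$ is a limit in $C^1_{\rm loc}(\R\times\Sp)$ of translates $v(\cdot+t_i,\cdot)$ with $t_i\to\infty$.

\subsection{Arbitrary angular dynamics when $m\notin\{0,2\}$}
We use $\Theta>0$ as the free parameter, in either of two ways.
\begin{itemize}
\item[(A)] The exponents $q$ and $m$ are fixed, with \eqref{cond} and $m\notin\{0,2\}$, and $\theta=\kappa\Theta+m-2$.
\item[(B)] The exponents $m\in(0,1]$ and $\theta>m-2$ are fixed, and $q=1-m+(\theta+2-m)/\Theta$.
\end{itemize}
For large integers $k$, we put
\[
b_k:=\sqrt{\rho^2-\lambda+k(k+N-2)},\qquad \Theta_k:=b_k-\rho .
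\]
Thus $\mathbb L_{\rho,\lambda}(|x|^{-\Theta_k}\phi(x/|x|))=0$ for every spherical harmonic $\phi$ of degree $k$. For $d\geq2$, we define
\begin{equation}\label{dim}
N_*(d):=2(d+1)M+8(M-1),
\end{equation}
where $M$ is the least power of two with $M\geq\binom{d+2}{2}+2$. For example, $N_*(2)=104$ and $N_*(7)=1528$. We write $\Sp^n_+$ for the set of unit vectors of $\R^{n+1}$ with non-negative coordinates.

Our main result is the following. The equation in it is chosen before the curve $\gamma$.

\begin{theorem}[Arbitrary angular dynamics]\label{T1}
Let $n\geq1$, $N\geq N_*(4n+3)$, $\rho,\lambda\in\R$ and $\varepsilon>0$. Assume {\rm (A)} or {\rm (B)}. For infinitely many $k$, there exist $\eta_k>0$ and orthonormal spherical harmonics $\phi_0,\dots,\phi_n$ of degree $k$ such that, for each $\Theta\in(\Theta_k,\Theta_k+\eta_k)$, the following holds with some $C>1$.

For every $1$-Lipschitz curve $\gamma=(\gamma_0,\dots,\gamma_n):\R\to\Sp^n_+$, there exist a solution $u$ of \eqref{eq} in $\R^N\setminus\{0\}$ and $\tau\in C^1(\R)$, with $\tau(0)=0$ and $1/C\leq\tau'\leq C$, such that for all $t\in\R$,
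\begin{gather}
\|v(t,\cdot)\|_2\geq1/C,\qquad |v|+|v_t|+|\nabla_\Sp v|\leq C,\label{bounds}\\
\Big\|\frac{v(t,\cdot)}{\|v(t,\cdot)\|_2}-\sum_{j=0}^n\gamma_j(\tau(t))\,\phi_j\Big\|_2\leq\varepsilon.\label{follow}
\end{gather}
If $\gamma$ is periodic, then $u$ can be chosen discretely self-similar.
\end{theorem}

The case $n=1$ already gives chaos.

\begin{theorem}[Chaotic singularities]\label{T2}
Let $N\geq1528$ and $\rho,\lambda\in\R$. Assume {\rm (A)} or {\rm (B)}. For every $\Theta$ in an unbounded open subset of $(0,\infty)$, there is $C>1$ such that the set $\mathcal A$ of solutions of \eqref{eq} in $\R^N\setminus\{0\}$ satisfying \eqref{bounds} has the following properties.
\begin{itemize}
\item[(I)] It contains infinitely many discretely self-similar solutions which are not self-similar and are not scalings of one another.
\item[(II)] It contains a solution none of whose blow-up limits is self-similar, or even discretely self-similar.
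\item[(III)] It is compact in $C^1_{\rm loc}$, and the scaling flow on it has positive topological entropy.
\end{itemize}
\end{theorem}

Periodic oscillations need fewer dimensions.

\begin{theorem}[Discretely self-similar singularities]\label{T3}
Let $N\geq104$ and $\rho,\lambda\in\R$. Assume {\rm (A)} or {\rm (B)}. For every $\Theta$ in an unbounded open subset of $(0,\infty)$, equation \eqref{eq} in $\R^N\setminus\{0\}$ has a discretely self-similar solution which is not self-similar.
\end{theorem}

Case (B) with $\rho=(2-N)/2$ and $\lambda=\theta=0$ is the model equation
\begin{equation}\label{model}
\Delta u=|u|^{q-1}u\,|\nabla u|^m,
\end{equation}
whose positive singular solutions were classified by Ching and C\^irstea \cite{CC}. Hence, for every $m\in(0,1]$, however small, Theorems~\ref{T1}--\ref{T3} apply to \eqref{model} for an open set of exponents $q$ accumulating at $1-m$.

\subsection{Self-similar blow-up limits when $m\in\{0,2\}$}
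Both exponents excluded in (A) are true exceptions. The next result is classical in substance for $m=0$, and we treat the two cases together.

\begin{theorem}[The exponents $m=0$ and $m=2$]\label{T4}
Let \eqref{cond} hold, $N\geq2$, $m\in\{0,2\}$, $\Theta>0$ and $\rho\Theta+\lambda<0$. If $u$ solves \eqref{eq} in $B_R(0)\setminus\{0\}$, then $v$ stays bounded and $v_t\to0$ uniformly on $\Sp$ as $t\to\infty$. In particular, every blow-up limit of $u$ is self-similar.
\end{theorem}

For the Laplacian with $N\geq3$, we have $\rho<0=\lambda$. Since $\Theta>0$ means $\theta>m-2$, Theorems~\ref{T3} and \ref{T4} give a dichotomy.

\begin{cor}
Let \eqref{cond} hold. The following are equivalent.
\begin{itemize}
\item[(a)] For all $N\geq3$ and $\theta>m-2$, every blow-up limit of every solution of $\Delta u=|x|^\theta|u|^{q-1}u|\nabla u|^m$ in $B_1(0)\setminus\{0\}$ is self-similar.
\item[(b)] $m=0$ or $m=2$.
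\end{itemize}
\end{cor}

\subsection{Discussion of the results}

\emph{1. Relation to earlier work.} Gradient terms are known to create complicated dynamics when one is free to design the equation. Pol\'a\v cik \cite{P1,P2} and Prizzi--Rybakowski \cite{PR} realised vector fields and jets in scalar parabolic equations by choosing an $x$-dependent nonlinearity. See Scheel \cite{Sch} for elliptic equations on cylinders. Tao \cite{Tao} and Torres de Lizaur \cite{TdL} embedded quadratic systems, including chaotic ones, into the Euler equations by choosing a Riemannian manifold of high dimension. From these works we take the idea of realising quadratic systems at the cost of dimension.

In \eqref{eq}, however, no function can be chosen. The nonlinearity is a pure power, and the equation is invariant under rotations and scalings. For $\lambda\leq0$ and $m\geq1$, it also obeys the comparison principle. We are not aware of an earlier example of a chaotic isolated singularity for an equation of this type.

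\medskip
\emph{2. Strategy of the proofs.} For $\Theta$ close to $\Theta_k$, the small solutions of \eqref{cyl} are governed by a vector field on the spherical harmonics of degree $k$, as in the spatial dynamics of Kirchg\"assner \cite{K}. As is usual in equivariant bifurcation theory, we restrict this field to a symmetry class. The main new step is Proposition~\ref{P1}: by the choice of the class alone, the reduced field can be brought close to \emph{any} quadratic replicator system. Its proof is a Gaussian limit as $k\to\infty$, in which the decisive coefficient has the sign of $m(m-2)$.

We then build one quadratic system that follows every curve. For the related universality of Lotka--Volterra systems, see \cite{KV}. Our barriers are glued along stable branches in the spirit of \cite{AMP}. The nonlinearity in \eqref{eq} need not be Lipschitz, so we return to \eqref{cyl} by a fixed point argument instead of a centre manifold.

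\medskip
\emph{3. Scope.} All the solutions that we construct change sign. The dimensions $104$ and $1528$ come from the construction, and we do not know the least dimension in which these phenomena occur. For $m\in\{0,2\}$, we do not claim that the blow-up limit is unique.

\medskip
\noindent{\bf Structure of the paper.} Sections~\ref{S2} and \ref{S3} contain the two finite-dimensional constructions and are independent of each other. The theorems are proved in Sections~\ref{S4}--\ref{S6}.

\section{The reduced field on spherical harmonics of high degree}\label{S2}

In this section, $d\geq2$, $N\geq N_*(d)$, and (A) or (B) holds. Let $q_*\geq0$ be the limit of $q$ as $\Theta\to\infty$, and put $\beta_*:=(m+q_*+1)/2\geq1$.

Let $\Pi_l$ be the projection of $L^2(\Sp)$ onto the spherical harmonics of degree $l$. A \emph{symmetry class} is the space of functions $f$ satisfying $f\circ O=\pm f$ for a prescribed collection of orthogonal maps $O$, each with a prescribed sign. Such a class is preserved by every $\Pi_l$. It contains $\mathcal N_\Theta(v,v^1)$ whenever it contains $v$ and $v^1$.

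Let $\Sigma=\{p=(p_0,\dots,p_d):p_j>0,\ \sum_jp_j=1\}$. Given orthonormal spherical harmonics $\phi_0,\dots,\phi_d$ of degree $k$, we define on $\Sigma$
\begin{equation}\label{Fj}
F_j(p):=\frac1{\sqrt{p_j}}\int_\Sp\mathcal N_{\Theta_k}(\xi,0)\,\phi_j,\qquad\text{where }\xi=\sum_{i=0}^d\sqrt{p_i}\,\phi_i .
\end{equation}
In case (B), the exponent $q$ in $\mathcal N_{\Theta_k}$ is the one corresponding to $\Theta=\Theta_k$.

\begin{proposition}\label{P1}
Let $\mathfrak Q_1,\dots,\mathfrak Q_d$ be quadratic forms on $\R^{d+1}$, let $\mathcal P\subset\Sigma$ be compact, and let $\varepsilon>0$. For infinitely many $k$, there exist a symmetry class $\mathcal S$, orthonormal spherical harmonics $\phi_0,\dots,\phi_d\in\mathcal S$ of degree $k$, and constants $c_0,c_1>0$ such that:
\begin{itemize}
\item[(i)] if $f\in\mathcal S$, then $\Pi_lf=0$ for $l<k$ and $\Pi_kf\in{\rm span}\,\{\phi_0,\dots,\phi_d\}$;
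\item[(ii)] on $\mathcal P$, we have
\[
\Big|\frac{F_j}{c_0}-1\Big|\leq\varepsilon\quad(0\leq j\leq d),\qquad
\Big|\frac{F_j-F_0}{c_0c_1}-\mathfrak Q_j\Big|\leq\varepsilon\quad(1\leq j\leq d).
\]
\end{itemize}
\end{proposition}

The proposition follows from Lemmas~\ref{L1}--\ref{L3}. We begin with the construction.

Let $M$ be as in \eqref{dim}, and let $H$ be the multiplicative group $\{\pm1\}^{\log_2M}$. The letter $\chi$ ranges over the $M-1$ non-trivial characters $H\to\{\pm1\}$. Since $M-1\geq\binom{d+2}2+1$, we can assign to each $\chi$ a set $J_\chi\subset\{0,\dots,d\}$ so that every set with at most two elements occurs, the empty set included. We use the indices $\iota=(j,h)\in\{0,\dots,d\}\times H$ and $a\in\{\pm1\}$, and we define the signs
\[
\epsilon_\iota(\chi,a):=\begin{cases}a\chi(h)&\text{if }j\in J_\chi,\\ 1&\text{if }j\notin J_\chi.\end{cases}
\]
We group $N_*(d)$ of the coordinates of $\R^N$ into complex variables $y_\iota$, $z_{\chi,a}$ and $w_{\chi,a}$.

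Let $\delta\in(0,1/2)$ and $\mu_{j\chi}\in\R$ be parameters. For a large integer $K$, we set
\[
K':=\Big\lfloor\frac{\delta K}{1-\delta}\Big\rfloor,\qquad K_{j\chi}:=\big\lfloor\mu_{j\chi}\sqrt{\beta_*K/2}\big\rfloor,\qquad k:=1+2(M-1)(K+K').
\]
Writing $w^{[1]}=w$ and $w^{[-1]}=\overline w$, we define
\[
P_\iota:=y_\iota\prod_{\chi,a}z_{\chi,a}^{\,K+a\chi(h)K_{j\chi}}\,\big(w_{\chi,a}^{[\epsilon_\iota(\chi,a)]}\big)^{K'}.
\]
This polynomial is homogeneous of degree $k$. It is harmonic, being holomorphic or antiholomorphic in each variable. Let $\phi_j$ be the positive multiple of $\re\sum_{h\in H}P_{j,h}$ with $\|\phi_j\|_2=1$. The $\phi_j$ are orthogonal, since they are linear in different $y$-variables.

We let $\mathcal S$ be the class of functions that are odd under $y\mapsto-y$ and invariant under the following maps:
\begin{itemize}
\item[(S1)] arbitrary rotations of the individual variables $z_{\chi,a}$ and $w_{\chi,a}$, accompanied by the rotation of each $y_\iota$ that leaves $P_\iota$ unchanged;
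\item[(S2)] the simultaneous conjugation of all the complex variables;
\item[(S3)] for $g\in H$, the substitution $y_{j,h}\to y_{j,gh}$, $z_{\chi,a}\to z_{\chi,\chi(g)a}$, $w_{\chi,a}\to w_{\chi,\chi(g)a}$.
\end{itemize}
The substitution (S3) turns $P_{j,h}$ into $P_{j,gh}$. Hence $\phi_j\in\mathcal S$.

\begin{lemma}\label{L1}
Assertion {\rm (i)} of Proposition~\ref{P1} holds.
\end{lemma}

\begin{proof}
Expand a polynomial of the class $\mathcal S$ into monomials in the complex variables, their conjugates and the remaining real variables. Each monomial that occurs is odd in $y$ and invariant under (S1). Call \emph{charge} of a variable its exponent minus the exponent of its conjugate.

Let $n_\iota$ be the charge of $y_\iota$, so that $\sum n_\iota$ is odd. By (S1), the charges of the $z$-variables add up to $2(M-1)K\sum n_\iota$. The charge of $w_{\chi,a}$ is $K'\sum n_\iota\epsilon_\iota(\chi,a)$, which is an odd multiple of $K'$. Hence the monomial has degree at least $1$ in $y$, at least $2(M-1)K$ in $z$, and at least $2(M-1)K'$ in $w$. Its total degree is therefore at least $k$.

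In case of equality, the monomial has a single factor $y_\iota$ or $\overline{y_\iota}$. This determines all the charges, and the monomial is $P_\iota$ or $\overline{P_\iota}$. By (S2) and (S3), a real homogeneous polynomial of degree $k$ in $\mathcal S$ is a combination of the $\phi_j$.
\end{proof}

We next describe the limit of $F_j$ as $K\to\infty$. Let $\mathsf g$, $\mathsf h_\iota$ and $Y_\chi$ be independent standard real Gaussian variables. For a probability vector $\varpi=(\varpi_\iota)$, we set
\[
\mathsf h:=\sum_\iota\sqrt{\varpi_\iota}\,\mathsf h_\iota,\qquad \mathsf v_{\chi,a}:=\sum_\iota\epsilon_\iota(\chi,a)\sqrt{\varpi_\iota}\,\mathsf h_\iota,
\]
and we define the bounded continuous function
\[
\Psi_\delta(\varpi):=\E\Big[|\mathsf g|^{q_*+1}\Big(\mathsf g^2+(1-\delta)\mathsf h^2+\frac{\delta}{2(M-1)}\sum_{\chi,a}\mathsf v_{\chi,a}^2\Big)^{m/2}\Big].
\]
We also introduce the random variables
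\[
E_{j,h}:=\exp\sum_\chi\Big(\chi(h)\mu_{j\chi}Y_\chi-\frac{\beta_*}2\mu_{j\chi}^2\Big),\qquad W_j:=\frac1M\sum_hE_{j,h},\qquad W:=\sum_jp_jW_j .
\]

\begin{lemma}\label{L2}
Fix $\delta$ and $(\mu_{j\chi})$. There exist constants $c(K)>0$ such that, as $K\to\infty$ and locally uniformly on $\Sigma$,
\begin{equation}\label{lim}
\frac{F_j(p)}{c(K)}\to\mathcal F_j(p):=\E\big[W_jW^{\beta_*-1}\Psi_\delta(\varpi)\big],\qquad\text{where }\varpi_{i,h}=\frac{p_iE_{i,h}}{MW}.
\end{equation}
\end{lemma}

\begin{proof}
To obtain local uniformity, we allow $p$ to depend on $K$ and to converge in $\Sigma$. In this proof, a \emph{common factor} is a positive constant independent of $j$ and $p$.

{\bf Step 1.} \emph{Reduction to an expectation.} We regard $\xi$ and $\phi_j$ as homogeneous polynomials on $\R^N$. Up to a common factor, the integrand in \eqref{Fj} is the restriction to $\Sp$ of
\[
|\xi|^{q-1}\xi\,\phi_j\,\mathcal D^{m/2},\qquad\text{where }\mathcal D:=\Big(\frac{\Theta_k^2}{k^2}-1\Big)\xi^2+\frac{|x|^2|\nabla\xi|^2}{k^2}.
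\]
This function is homogeneous of degree $2\beta k$, where $\beta=(m+q+1)/2\to\beta_*$. Up to a common factor, we may thus integrate it over $\R^N$ against $e^{-|x|^2}$. For the same reason, $\|P_{j,h}\|_2^2$ is a common factor times
\[
\mathfrak n_j:=\prod_\chi\frac{(K+K_{j\chi})!\,(K-K_{j\chi})!}{(K!)^2}\longrightarrow\exp\Big(\frac{\beta_*}2\sum_\chi\mu_{j\chi}^2\Big).
\]

Let $A=\prod_{\chi,a}|z_{\chi,a}|^K|w_{\chi,a}|^{K'}$. Let $\mathsf y_\iota$ be the complex number with the modulus of $y_\iota$ and the argument of $P_\iota$. We put
\[
E^K_{j,h}:=\frac1{\mathfrak n_j}\prod_\chi\Big|\frac{z_{\chi,1}}{z_{\chi,-1}}\Big|^{2\chi(h)K_{j\chi}},\quad \pi_{j,h}:=\frac{p_jE^K_{j,h}}M,\quad U_j:=\sum_h\sqrt{\pi_{j,h}}\,\mathsf y_{j,h},\quad U:=\sum_jU_j .
\]
Then $\sqrt{p_j}\,\phi_j=cA\re U_j$ and $\xi=cA\re U$ with a common factor $c$. Hence $F_j$ is a common factor times
\begin{equation}\label{expect}
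\frac1{p_j}\,\E_K\Big[|\re U|^{q-1}\re U\,\re U_j\,\Big(\frac{\mathcal D}{c^2A^2}\Big)^{m/2}\Big],
\end{equation}
where $\E_K$ refers to the probability measure proportional to $A^{2\beta}e^{-|x|^2}dx$.

{\bf Step 2.} \emph{Passage to the limit.} Under this measure, the $\mathsf y_\iota$ are independent standard complex Gaussians, independent of $(z,w)$. The variables $|z_{\chi,a}|^2$ and $|w_{\chi,a}|^2$ are independent and have Gamma laws of shapes $1+\beta K$ and $1+\beta K'$, respectively. Hence $|z_{\chi,a}|^2/K$, $|w_{\chi,a}|^2/K'$ and $|x|^2/k$ all tend to $\beta_*$ in probability. By the central limit theorem, the variables $\sqrt{\beta_*K/2}\,\log|z_{\chi,1}/z_{\chi,-1}|^2$ converge jointly in law to the $Y_\chi$. Thus $(E^K_\iota)$ converges in law to $(E_\iota)$.

The quantity $|\nabla\xi|^2$ is the sum of $|2\partial\xi|^2$ over the complex variables. We have $|2\partial_{y_\iota}\xi|=cA\sqrt{\pi_\iota}$ and
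\begin{align*}
2z_{\chi,a}\,\partial_{z_{\chi,a}}\xi&=cA\sum_{j,h}\big(K+a\chi(h)K_{j\chi}\big)\sqrt{\pi_{j,h}}\,\mathsf y_{j,h},\\
2w_{\chi,a}\,\partial_{w_{\chi,a}}\xi&=cAK'\big(\re U+{\rm i}\,V_{\chi,a}\big),\qquad V_{\chi,a}:=\sum_\iota\epsilon_\iota(\chi,a)\sqrt{\pi_\iota}\,\im\mathsf y_\iota .
\end{align*}
Since $K_{j\chi}/K\to0$, $\Theta_k/k\to1$ and $2(M-1)K'/k\to\delta$, we obtain
\begin{equation}\label{Dlim}
\frac{\mathcal D}{c^2A^2}=(\re U)^2+(1-\delta)(\im U)^2+\frac\delta{2(M-1)}\sum_{\chi,a}V_{\chi,a}^2+o(1)\quad\text{in probability}.
\end{equation}

The integrand in \eqref{expect} is bounded by a fixed polynomial in $|\mathsf y_\iota|$, $E^K_\iota$, $|x|^2/k$, $K/|z_{\chi,a}|^2$ and $K'/|w_{\chi,a}|^2$. Any given moment of these variables stays bounded as $K\to\infty$. For $E^K_\iota$, this is because $\Gamma(b+r)\Gamma(b-r)/\Gamma(b)^2$ is bounded when $b\to\infty$ and $r=O(\sqrt b)$. So the integrands are uniformly integrable. The limit of $\re U$ is almost surely non-zero, so we can pass to the limit in \eqref{expect} even when $q_*=0$.

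{\bf Step 3.} \emph{Evaluation of the limit.} We condition on $(Y_\chi)$. The real parts of the $\mathsf y_\iota$ are independent of their imaginary parts. Apart from the factor $\re U_j$, they enter the limit integrand only through $\re U$, by \eqref{Dlim}. We may therefore replace $\re U_j$ by its conditional expectation given $\re U$, which is $(p_jW_j/W)\re U$. Finally, $(\re U,\im U,V_{\chi,a})$ has the conditional law of $\sqrt{W/2}\,(\mathsf g,\mathsf h,\mathsf v_{\chi,a})$. Hence \eqref{expect} tends to $2^{-\beta_*}\mathcal F_j(p)$.
\end{proof}

\begin{lemma}\label{L3}
The parameters $\delta$ and $\mu_{j\chi}$ can be chosen so that assertion {\rm (ii)} of Proposition~\ref{P1} holds for all large $K$.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{Expansion of $\Psi_\delta$.} The number $\Psi_0>0$ does not depend on $\varpi$. We can differentiate $\Psi_\delta$ in $\delta\in[0,1/2]$ under the expectation, and the derivative is continuous in $(\delta,\varpi)$. Indeed, if $m<2$, then $|\mathsf g|^{q_*+1}(\mathsf g^2+\cdots)^{m/2-1}\leq|\mathsf g|^{2\beta_*-2}$.

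The standard Gaussians $\mathsf h$ and $\mathsf v_{\chi,a}$ have correlation $r_{\chi,a}=\sum_\iota\varpi_\iota\epsilon_\iota(\chi,a)$. Hence
$\E[\mathsf v_{\chi,a}^2-\mathsf h^2\,|\,\mathsf g,\mathsf h]=(r_{\chi,a}^2-1)(\mathsf h^2-1)$. It follows that, uniformly in $\varpi$,
\begin{equation}\label{Psi}
\Psi_\delta(\varpi)=\Psi_0+\delta\Lambda\Big(\frac1{2(M-1)}\sum_{\chi,a}r_{\chi,a}^2-1\Big)+o(\delta)\quad\text{as }\delta\to0,
\end{equation}
where
\[
\Lambda=\frac m2\,\E\Big[|\mathsf g|^{q_*+1}\big((\mathsf g^2+\mathsf h^2)^{\frac m2-1}-(\mathsf g^2+1)^{\frac m2-1}\big)(\mathsf h^2-1)\Big].
\]
Here we have subtracted a term with zero expectation. The integrand has almost surely the sign of $m-2$. Thus $\Lambda\neq0$, because $m\notin\{0,2\}$.

{\bf Step 2.} \emph{Choice of $\mu_{j\chi}$.} Write $p(J)=\sum_{i\in J}p_i$. The forms $p(J_\chi)^2$ span all the quadratic forms, and one of them is zero. So there exist numbers $\nu_{j\chi}$, for $1\leq j\leq d$, such that
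\begin{equation}\label{nu}
\frac{2\Lambda}{M-1}\sum_\chi\nu_{j\chi}\,p(J_\chi)^2=\Psi_0\,\mathfrak Q_j(p),\qquad\sum_\chi\nu_{j\chi}=0.
\end{equation}
We set $\nu_{0\chi}=0$ and $\mu_{j\chi}=\mu+\alpha\nu_{j\chi}$, with $\mu,\alpha>0$. We will let $\alpha\to0$, then $\delta\to0$, and then $\mu\to0$. Each limit is uniform in $p\in\mathcal P$ by dominated convergence.

{\bf Step 3.} \emph{The three limits.} Let
\[
T_\chi:=\frac1{MW_0}\sum_h\chi(h)E_{0,h}\in[-1,1].
\]
As $\alpha\to0$, the second relation in \eqref{nu} gives $(W_j-W_0)/\alpha\to W_0\sum_\chi\nu_{j\chi}Y_\chi T_\chi$. Moreover, $W\to W_0$ and $\varpi_{i,h}\to\varpi^0_{i,h}:=p_iE_{0,h}/(MW_0)$. By \eqref{lim},
\begin{equation}\label{first}
\lim_{\alpha\to0}\frac{\mathcal F_j-\mathcal F_0}\alpha=\sum_\chi\nu_{j\chi}\,\E\big[W_0^{\beta_*}Y_\chi T_\chi\Psi_\delta(\varpi^0)\big].
\end{equation}
The automorphisms of $H$ act transitively on its non-trivial characters, so $\E[W_0^{\beta_*}Y_\chi T_\chi]$ does not depend on $\chi$. By \eqref{nu}, a non-random summand of $\Psi_\delta(\varpi^0)$ contributes nothing to \eqref{first}.

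For $\varpi=\varpi^0$, we have $r_{\chi,a}=1-p(J_\chi)+a\,p(J_\chi)T_\chi$, and hence
\[
\tfrac12\big(r_{\chi,1}^2+r_{\chi,-1}^2\big)=(1-p(J_\chi))^2+p(J_\chi)^2\,T_\chi^2 .
\]
Using \eqref{Psi}, we find that
\[
\lim_{\delta\to0}\lim_{\alpha\to0}\frac{\mathcal F_j-\mathcal F_0}{\alpha\delta}=\frac\Lambda{M-1}\sum_{\chi,\chi'}\nu_{j\chi}\,p(J_{\chi'})^2\,\E\big[W_0^{\beta_*}Y_\chi T_\chi T_{\chi'}^2\big].
\]
As $\mu\to0$, we have $W_0\to1$ and, by the orthogonality of characters, $T_\chi/\mu\to Y_\chi$. Also, $|T_\chi|\leq\mu\sum_{\chi'}|Y_{\chi'}|$. The last expectation divided by $\mu^3$ thus tends to $\E[Y_\chi^2Y_{\chi'}^2]$, which is $3$ if $\chi=\chi'$ and $1$ otherwise. By \eqref{nu},
\[
\lim_{\mu\to0}\lim_{\delta\to0}\lim_{\alpha\to0}\frac{\mathcal F_j-\mathcal F_0}{\alpha\delta\mu^3}=\Psi_0\,\mathfrak Q_j .
\]
In the same limit, $\mathcal F_j\to\Psi_0$. We fix $\mu$, $\delta$ and $\alpha$ small enough, in this order. By Lemma~\ref{L2}, assertion (ii) holds for all large $K$, with $c_0=c(K)\Psi_0$ and $c_1=\alpha\delta\mu^3$.
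\end{proof}

\section{A quadratic system that follows every curve}\label{S3}

In this section, we consider systems of the form
\begin{equation}\label{ode}
\dot s=Q(e^s),\qquad s\in\R^d,
\end{equation}
where $e^s=(e^{s_1},\dots,e^{s_d})$ and the components $Q_j$ of $Q$ are polynomials of degree at most two. We identify $\R^d$ with $\Sigma$ through $s_j=\log(p_j/p_0)$ and write $p=p(s)$. Spaces of continuous functions carry the topology of locally uniform convergence. The notation of the proofs in Section~\ref{S2} is no longer in use.

We need orbits that survive arbitrary small errors in \eqref{ode}. A \emph{model} consists of:
\begin{itemize}
\item a system \eqref{ode} and a compact set $\mathcal B\subset\R^{d-1}$;
\item a smooth local diffeomorphism $s=\Xi(\vartheta,\zeta)$, defined near $\R\times\mathcal B$ and $2\pi$-periodic in $\vartheta$;
\item an invertible diagonal matrix $\mathbf L$ of size $d-1$ and a number $\varepsilon_*>0$.
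\end{itemize}
A non-empty closed convex set $\mathcal K\subset C(\R;\mathcal B)$ is a \emph{trap} for the model if it has the following property. Suppose that $\zeta\in\mathcal K$ and $\mathbf f\in C(\R;\R^d)$ satisfy
\begin{equation}\label{err}
\big|\mathbf f(\vartheta)-Q\big(e^{\Xi(\vartheta,\zeta(\vartheta))}\big)\big|\leq\varepsilon_*\quad\text{for all }\vartheta\in\R .
\end{equation}
Then
\begin{equation}\label{split}
D\Xi(\vartheta,\zeta)^{-1}\mathbf f=(\omega,\omega\mathbf w)\quad\text{with }1/2\leq\omega\leq4,
\end{equation}
and $\mathcal K$ contains the unique bounded solution $\widetilde\zeta$ on $\R$ of
\begin{equation}\label{trapmap}
\widetilde\zeta'+\mathbf L\widetilde\zeta=\mathbf L\zeta+\mathbf w .
\end{equation}

The first lemma allows us to work with ordinary quadratic systems.

\begin{lemma}\label{L4}
Let $0\leq n<d$. Consider an autonomous system for $(s_1,\dots,s_n,V_{n+1},\dots,V_d)$ whose right-hand sides are polynomials of degree at most two in $(e^{s_1},\dots,e^{s_n},V)$. Assume that, in $2\pi$-periodic local coordinates $(\vartheta,\zeta)$ near $\R\times\mathcal B$, it satisfies $2/3\leq\dot\vartheta\leq7/2$ and $d\zeta/d\vartheta=\mathbf W(\vartheta,\zeta)$. Fix $\mathbf L$ and $\mu_0>0$.

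Then, for each small $\epsilon>0$, the substitution
\begin{equation}\label{subst}
e^{s_j}=\epsilon(1+\epsilon V_j)\qquad(n<j\leq d)
\end{equation}
gives a model for which the following holds. A non-empty closed convex set $\mathcal K\subset C(\R;\mathcal B)$ is a trap provided that, for each $\zeta\in\mathcal K$, it contains all continuous functions within uniform distance $\mu_0$ of the bounded solution of \eqref{trapmap} with $\mathbf w=\mathbf W(\vartheta,\zeta)$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the composition of the given coordinates with \eqref{subst}. Let $Q_j$ be the right-hand side for $\dot s_j$ if $j\leq n$, and $\epsilon$ times the right-hand side for $\dot V_j$ if $j>n$. Since $V_j$ is affine in $e^{s_j}$, each $Q_j$ has degree at most two in $e^s$.

In the original variables, \eqref{ode} is the given system with the right-hand side for $\dot V_j$ multiplied by $1+\epsilon V_j$. The two systems therefore differ by $O(\epsilon)$, uniformly on $\R\times\mathcal B$. We take $\epsilon$ small, and then $\varepsilon_*$ small. Then \eqref{err} implies \eqref{split}, with $\mathbf w-\mathbf W$ as small as we wish. The conclusion follows because the solution operator of $d/d\vartheta+\mathbf L$ is bounded in the supremum norm.
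\end{proof}

\begin{proposition}\label{P2}
Let $n\geq1$, $d=4n+3$ and $\varepsilon>0$. There exist a model and $\nu>0$ such that every $1$-Lipschitz curve $\gamma:\R\to\Sp^n_+$ has a trap $\mathcal K_\gamma$ satisfying
\begin{equation}\label{track}
\Big|\Big(\sqrt{p_j(\Xi(\vartheta,\zeta(\vartheta)))}\Big)_{j=0}^d-\big(\gamma(\nu\vartheta),0,\dots,0\big)\Big|\leq\varepsilon\quad\text{for all }\zeta\in\mathcal K_\gamma,\ \vartheta\in\R .
\end{equation}
If $\gamma(\nu\,\cdot)$ has a period in $2\pi\mathbb N$, then $\mathcal K_\gamma$ contains a function with a period in $2\pi\mathbb N$.
\end{proposition}

\begin{proof}
The system consists of a clock and, for each $i\in\{1,\dots,n\}$, of an oscillator $X_i$ and an output $s_i$. In each turn of the clock, $X_i$ makes a pulse whose sign we are free to choose, and $s_i$ slowly accumulates these pulses. All constants below are independent of $\gamma$.

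{\bf Step 1.} \emph{Coding $\gamma$ by signs.} We set
\[
\Gamma_i:=2\log\frac{\gamma_i+\varepsilon_0}{\gamma_0+\varepsilon_0}\qquad(1\leq i\leq n).
\]
We fix $\varepsilon_0\in(0,1)$ so small that the unit vector in the direction of $(1,e^{s_1/2},\dots,e^{s_n/2})$ is within $\varepsilon/2$ of $\gamma$ whenever $|s_i-\Gamma_i|\leq2\varepsilon_0$ for all $i$. We then fix $E\geq2$ such that $|\Gamma_i|+2\leq\log E$ and $\Gamma_i$ is $E$-Lipschitz. Let $A>1$ be such that $A\sqrt{(\cos\vartheta)_+}$ has mean $2E$ over a period.

Given signs $\sigma_{il}=\pm1$ for $l\in\mathbb Z$, we define
\[
X_i^*(\vartheta):=\sigma_{il}\sqrt{(\cos\vartheta)_+}\quad\text{on }I_l:=[(2l-1)\pi,(2l+1)\pi].
\]
We divide $\R$ into blocks of $n_0$ consecutive intervals $I_l$. Since $|\Gamma_i'+e^{\Gamma_i}|\leq2E$ almost everywhere, we can choose the signs on each block so that the mean $r_i$ of $(\Gamma_i'+e^{\Gamma_i})(\nu\vartheta)-AX_i^*(\vartheta)$ over the block satisfies $|r_i|\leq2E/n_0$.

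Let $s_i^*$ be the Lipschitz function that equals $\Gamma_i(\nu\vartheta)$ at the ends of the blocks and satisfies
\[
(s_i^*)'=\nu\big(AX_i^*-e^{\Gamma_i(\nu\vartheta)}+r_i\big)\quad\text{on each block}.
\]
Then $s_i^*-\Gamma_i(\nu\vartheta)=O(\nu n_0)$. We fix $n_0$ large and then $\nu$ small so that
\begin{equation}\label{ref}
|s_i^*-\Gamma_i(\nu\vartheta)|\leq\varepsilon_0,\qquad\big|\nu^{-1}(s_i^*)'-AX_i^*+e^{s_i^*}\big|\leq\frac{\varepsilon_0}{4E}\quad\text{a.e.}
\end{equation}
If $\gamma(\nu\,\cdot)$ has a period in $2\pi\mathbb N$, then it has one in $2\pi n_0\mathbb N$, and we choose the signs periodically.

{\bf Step 2.} \emph{Barriers.} Let $\varepsilon_1=\varepsilon_0/(8AE)$. We choose $\psi_\pm\in C^2[-1,1]$, equal to $\pm\varepsilon_1$ near $-1$, such that $|\psi_\pm(x)-\sqrt{x_+}|\leq2\varepsilon_1$ and $\psi_+(x)>\sqrt{x_+}$ everywhere, and
\[
\psi_-<0\ \text{ on }[-1,0),\qquad 0<\psi_-(x)<\sqrt x\ \text{ on }(0,1],\qquad\psi_-(x)=x+x^2\ \text{ near }0 .
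\]
On $I_l$, we define
\[
(\underline X_i,\overline X_i):=\begin{cases}(\psi_-(\cos\vartheta),\ \psi_+(\cos\vartheta))&\text{if }\sigma_{il}=1,\\(-\psi_+(\cos\vartheta),\ -\psi_-(\cos\vartheta))&\text{if }\sigma_{il}=-1.\end{cases}
\]
These are $C^2$ functions on $\R$. They lie within $2\varepsilon_1$ of $X_i^*$ and satisfy $-2\leq\underline X_i<\overline X_i\leq2$.

For $|X|\leq2$, the function
\[
G(\vartheta,X):=X-\tfrac1{20}X(X^2-\cos\vartheta)
\]
is odd and increasing in $X$, and $|G|\leq2$. For $X=\psi_+(\cos\vartheta)$, we have $G(\vartheta,X)<X$. For $X=\psi_-(\cos\vartheta)$, we have $G(\vartheta,X)\geq X$, with equality only where $\cos\vartheta=0$. At such points, $X''=2$. By compactness, there exist $L_1$ large and $\mu_1>0$ such that
\begin{equation}\label{barrier}
G(\vartheta,\underline X_i)\geq\underline X_i-L_1^{-2}\underline X_i''+\mu_1,\qquad G(\vartheta,\overline X_i)\leq\overline X_i-L_1^{-2}\overline X_i''-\mu_1 .
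\end{equation}

{\bf Step 3.} \emph{The system.} The $4n+3$ unknowns are $Z_1,Z_2,S_0$ and $X_i^+,X_i^-,S_i,s_i$ for $1\leq i\leq n$. With $X_i:=(X_i^++X_i^-)/2$ and $G_i:=X_i-\frac1{20}X_i(S_i-Z_1)$, we consider
\[
\left\{\begin{aligned}
&\dot Z_1=-Z_2+Z_1(1-S_0),&&\dot Z_2=Z_1+Z_2(1-S_0),&&\dot S_0=L_2(Z_1^2+Z_2^2-S_0),\\
&\dot X_i^\pm=\pm L_1(G_i-X_i^\pm),&&\dot S_i=L_2(X_i^2-S_i),&&\dot s_i=\nu(AX_i-e^{s_i}).
\end{aligned}\right.
\]
This has the form required in Lemma~\ref{L4}. We introduce coordinates by
\[
(Z_1,Z_2)=(1+R)(\cos\vartheta,\sin\vartheta),\qquad S_0=(1+R)^2+D_0,\qquad S_i=X_i^2+D_i,
\]
so that $\dot\vartheta=1$. We take
\[
\zeta=\big(R,D_0,(X_i^+,X_i^-,D_i,s_i)_{i=1}^n\big),\qquad\mathbf L={\rm diag}\big(2,L_2,(L_1,-L_1,L_2,\nu E)_{i=1}^n\big).
\]
For small $\varsigma>0$, let $\mathcal B$ be the box
\begin{equation}\label{box}
|R|\leq\varsigma,\qquad|D_0|,|D_i|\leq\varsigma^2,\qquad|X_i^\pm|\leq3,\qquad|s_i|\leq\log E .
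\end{equation}
Let $\mathcal K_\gamma$ be the set of all $\zeta\in C(\R;\mathcal B)$ such that
\begin{equation}\label{tube}
\underline X_i\leq X_i\leq\overline X_i,\qquad|s_i-s_i^*|\leq\varepsilon_0\qquad(1\leq i\leq n).
\end{equation}
This set is closed and convex. It contains the function given by $R=D_0=D_i=0$, $X_i^\pm=\underline X_i$ and $s_i=s_i^*$, which is periodic in the periodic case. By \eqref{ref}, the last condition in \eqref{tube} implies the last one in \eqref{box}.

{\bf Step 4.} \emph{Strict invariance.} Let $\zeta\in\mathcal K_\gamma$, and let $\widetilde\zeta$ be the bounded solution of \eqref{trapmap} with $\mathbf w=\mathbf W(\vartheta,\zeta)$. We show that $\widetilde\zeta$ satisfies \eqref{box} and \eqref{tube} with a uniform margin, if first $\varsigma$ is small and then $L_2$ is large.

$\bullet$ The system gives $\dot R+2R=O(R^2+|D_0|)$ on $\mathcal B$. Hence $\widetilde R=O(\varsigma^2)$.

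$\bullet$ The expressions $\dot D_0+L_2D_0=-2(1+R)\dot R$ and $\dot D_i+L_2D_i=L_1X_i(X_i^+-X_i^-)$ are bounded on $\mathcal B$ independently of $L_2$. Hence $\widetilde D_0$ and $\widetilde D_i$ are $O(1/L_2)$.

$\bullet$ We have $G_i=G(\vartheta,X_i)+O(\varsigma)$ and $\widetilde X_i^\pm(\vartheta)=L_1\int_0^\infty e^{-L_1r}G_i(\vartheta\mp r)\,dr$. Hence $|\widetilde X_i^\pm|\leq2+O(\varsigma)$. Moreover, $\widetilde X_i$ is the convolution of $G_i$ with $\frac12L_1e^{-L_1|\cdot|}$. This convolution preserves order and inverts $1-L_1^{-2}d^2/d\vartheta^2$. The monotonicity of $G$ and \eqref{barrier} therefore give
\[
\underline X_i+\mu_1-O(\varsigma)\leq\widetilde X_i\leq\overline X_i-\mu_1+O(\varsigma).
\]

$\bullet$ We have $\widetilde s_i'+\nu E\widetilde s_i=\nu(Es_i-e^{s_i}+AX_i)$. For $|s|\leq\log E$, the function $Es-e^s$ is $(E-1/E)$-Lipschitz. Also, $A|X_i-X_i^*|\leq\varepsilon_0/(4E)$. By \eqref{ref},
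\[
|\widetilde s_i-s_i^*|\leq\frac1E\Big[\Big(E-\frac1E\Big)\varepsilon_0+\frac{\varepsilon_0}{2E}\Big]=\Big(1-\frac1{2E^2}\Big)\varepsilon_0 .
\]

Lemma~\ref{L4} now gives one model for which all the sets $\mathcal K_\gamma$ are traps. For $\zeta\in\mathcal K_\gamma$, we have $|s_i-\Gamma_i(\nu\vartheta)|\leq2\varepsilon_0$ if $i\leq n$, and $e^{s_j}\leq2\epsilon$ if $j>n$. Hence \eqref{track} holds when $\epsilon$ is small.
\end{proof}

\section{Solutions with prescribed angular dynamics (Proof of Theorems~\ref{T1} and \ref{T3})}\label{S4}

In this section, we assume (A) or (B). We show that every trap gives a solution of \eqref{cyl}.

\begin{proposition}\label{P3}
Fix a model in $\R^d$, a dimension $N\geq N_*(d)$ and $\varepsilon>0$. For infinitely many $k$, there exist $\eta_k>0$ and orthonormal spherical harmonics $\phi_0,\dots,\phi_d$ of degree $k$ such that, for each $\Theta\in(\Theta_k,\Theta_k+\eta_k)$, the following holds with some $C>1$.

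For every trap $\mathcal K$, there exist $\zeta\in\mathcal K$, a function $\vartheta\in C^1(\R)$ with $\vartheta(0)=0$ and $1/C\leq\vartheta'\leq C$, and a solution $v\in C^2(\R\times\Sp)$ of \eqref{cyl} satisfying \eqref{bounds} and
\begin{equation}\label{shadow}
\Big\|\frac{v(t,\cdot)}{\|v(t,\cdot)\|_2}-\sum_{j=0}^d\sqrt{p_j(s(t))}\,\phi_j\Big\|_2\leq\varepsilon\quad\text{for all }t,\quad\text{where }s(t)=\Xi\big(\vartheta(t),\zeta(\vartheta(t))\big).
\end{equation}
If $\mathcal K$ contains a function with a period in $2\pi\mathbb N$, then $v$ can be chosen periodic in $t$.
\end{proposition}

\begin{proof}
The set $\mathcal P=p(\Xi(\R\times\mathcal B))$ is compact in $\Sigma$. We apply Proposition~\ref{P1} to the quadratic forms $\mathfrak Q_j=p_0^2\,Q_j(p_1/p_0,\dots,p_d/p_0)$. For infinitely many $k$, we get $\mathcal S$, $\phi_j$, $c_0$ and $c_1$ such that, for $p=p(s)\in\mathcal P$,
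\begin{equation}\label{approx}
\Big|\frac{F_j}{c_0}-1\Big|\leq\frac14,\qquad\Big|\Big(\frac{F_j-F_0}{c_0c_1p_0^2}\Big)_{j=1}^d-Q(e^s)\Big|\leq\frac{\varepsilon_*}2 .
\end{equation}
We fix such a large $k$ and write $b=b_k$ and $\Theta=\Theta_k+\eta$, where $0<\eta<(b_{k+1}-b)/2$. On the harmonics of degree $l\geq k$, the operator $\mathcal L$ acts as $(\partial_t+b+\eta)^2-b_l^2$. Since $\mathcal N_\Theta$ is homogeneous of degree $1+\kappa$, it is enough to solve
\begin{equation}\label{scaled}
\mathcal Lv=\frac{2b\eta}{c_0}\,\mathcal N_\Theta(v,v_t)
\end{equation}
and to multiply the solution by $(2b\eta/c_0)^{1/\kappa}$.

{\bf Step 1.} \emph{The linear equation.} Let $f$ be bounded and continuous on $\R\times\Sp$, with $f(t,\cdot)\in\mathcal S$ for all $t$. We define
\begin{align*}
w^0(t)&:=-\int_0^\infty e^{-(2b+\eta)r}\,\Pi_kf(t-r)\,dr,\\
w^\perp(t)&:=-\sum_{l>k}\frac b{b_l}\int_\R e^{-(b+\eta)r-b_l|r|}\,\Pi_lf(t-r)\,dr .
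\end{align*}
Then $(\partial_t+2b+\eta)w^0=-\Pi_kf$ and
\begin{equation}\label{kernel}
\|w^\perp(t)\|_2\leq\int_\R e^{-(b_{k+1}-b)|r|/2}\,\|f(t-r)\|_2\,dr .
\end{equation}
By Proposition~\ref{P1}(i), we have $\mathcal Lw^\perp=2b(f-\Pi_kf)$ in the sense of distributions. Interior $W^{2,p}$ estimates bound $w^\perp$ in $C^{1,1/2}(\R\times\Sp)$ by a multiple of $\sup|f|$, uniformly in $\eta$.

For $B:\R\to{\rm span}\,\{\phi_0,\dots,\phi_d\}$, we set
\begin{equation}\label{vv}
v:=B+\eta(w^0+w^\perp),\qquad v^1:=\eta\big(\partial_tw^\perp-B-(2b+\eta)w^0\big).
\end{equation}
Suppose that
\begin{equation}\label{Beq}
\frac{dB}{dt}=\eta(\Pi_kf-B).
\end{equation}
Then $v_t=v^1$ and $(\partial_t+\eta)(B+\eta w^0)=-2b\eta w^0$. In degree $k$, we have $\mathcal L=(\partial_t+2b+\eta)(\partial_t+\eta)$. Hence \eqref{Beq} implies that $\mathcal Lv=2b\eta f$.

{\bf Step 2.} \emph{The map.} Let $\mathcal Y$ be the closed convex set of all quadruples $(\zeta,\varrho,\Upsilon,f)$ of continuous functions of $\vartheta\in\R$, with $f$ taking values in $C(\Sp)\cap\mathcal S$, such that
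\[
\zeta\in\mathcal K,\qquad1/2\leq\varrho\leq2,\qquad\eta/C_1\leq\Upsilon\leq C_1\eta,\qquad|f|\leq C_2 .
\]
The constants $C_1,C_2$ are chosen below, independently of $\eta$ and $\mathcal K$. Given a point of $\mathcal Y$, we put $t=\int_0^\vartheta1/\Upsilon$ and pass freely between the variables $\vartheta$ and $t$. We set
\[
s=\Xi(\vartheta,\zeta),\qquad p=p(s),\qquad B=\varrho^{-1/\kappa}\sum_j\sqrt{p_j}\,\phi_j .
\]
With $v$ and $v^1$ from \eqref{vv}, we define
\[
\widetilde f:=\frac{\mathcal N_\Theta(v,v^1)}{c_0},\qquad\widehat F_j:=\frac{\varrho^{1+1/\kappa}}{\sqrt{p_j}}\int_\Sp\widetilde f\phi_j,\qquad\mathbf f:=\Big(\frac{\widehat F_j-\widehat F_0}{c_1p_0^2}\Big)_{j=1}^d .
\]

As $\eta\to0$, the exponents $q$ and $\kappa$ tend to their positive values at $\Theta_k$. So $B$ stays in a fixed compact subset of ${\rm span}\,\{\phi_j\}\setminus\{0\}$. We choose $C_2$ larger than $1+\sup|\mathcal N_{\Theta_k}(B,0)|/c_0$ over this set. By Step~1, the functions $v-B$, $\nabla_\Sp(v-B)$ and $v^1$ are $O(\eta)$. Therefore, as $\eta\to0$,
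\[
\widetilde f-\frac{\mathcal N_{\Theta_k}(B,0)}{c_0}\to0\qquad\text{and}\qquad\widehat F_j-\frac{F_j(p)}{c_0}\to0,
\]
uniformly with respect to all the variables, the point of $\mathcal Y$ and the trap. By \eqref{approx}, there is $\eta_k>0$ such that, for $\eta<\eta_k$, we have $|\widetilde f|\leq C_2$ and $1/2\leq\widehat F_j\leq2$, and \eqref{err} holds.

Since $\mathcal K$ is a trap, \eqref{split} and \eqref{trapmap} define $\omega$, $\mathbf w$ and $\widetilde\zeta\in\mathcal K$. We put
\[
\widetilde\Upsilon:=\frac{2\eta\,c_1p_0^2\,\omega}\varrho ,
\]
which lies in $[\eta/C_1,C_1\eta]$ for a constant $C_1$ depending only on $c_1$ and $\mathcal P$. Finally, let $\widetilde\varrho$ be the bounded solution of
\[
\frac{d\widetilde\varrho}{dt}=\kappa\eta\big(\widetilde\varrho-\overline F\big),\qquad\overline F:=\sum_jp_j\widehat F_j .
\]
It is an average of values of $\overline F$, so it lies in $[1/2,2]$. We have defined a map $\mathcal T:\mathcal Y\to\mathcal Y$ by $\mathcal T(\zeta,\varrho,\Upsilon,f)=(\widetilde\zeta,\widetilde\varrho,\widetilde\Upsilon,\widetilde f)$.

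{\bf Step 3.} \emph{A fixed point.} By their differential equations, $\widetilde\zeta$ and $\widetilde\varrho$ are Lipschitz in $\vartheta$, with a constant $C_3$ that does not depend on the point of $\mathcal Y$. So $\mathcal T$ maps $\mathcal Y$ into its closed convex subset $\mathcal Y'$ on which $\zeta$ and $\varrho$ are $C_3$-Lipschitz. In particular, $\mathcal Y'$ is not empty.

On $\mathcal Y'$, the functions $B$ and $w^0$ are uniformly Lipschitz in $t$, with values in a finite-dimensional space, and $w^\perp$ is bounded in $C^{1,1/2}$. Hence $v$, $\nabla_\Sp v$ and $v^1$ are equicontinuous, and so are $\widetilde f$ and $\widetilde\Upsilon$. Thus $\mathcal T(\mathcal Y')$ is relatively compact.

The map $\mathcal T$ is also continuous on $\mathcal Y'$. Indeed, along a convergent sequence, the changes of variable and their inverses converge locally uniformly. By \eqref{kernel} and the $C^{1,1/2}$ bound, $w^\perp$ converges in $C^1_{\rm loc}$. The remaining operations are continuous pointwise operations, integrals over $\Sp$, and convolutions of uniformly bounded functions with exponentially decaying kernels. By the Schauder--Tychonoff theorem, $\mathcal T$ has a fixed point.

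Suppose that $\mathcal K$ contains a function of period $P\in2\pi\mathbb N$. The $P$-periodic quadruples then form a non-empty closed convex subset of $\mathcal Y$. For each of them, $t(\vartheta+P)-t(\vartheta)$ is constant. So $\mathcal T$ preserves this subset, and we obtain a fixed point for which $v$ is periodic in $t$.

{\bf Step 4.} \emph{Conclusion.} At a fixed point, $d\zeta/d\vartheta=\mathbf w$ and $d\vartheta/dt=2\eta c_1p_0^2\omega/\varrho$. By \eqref{split}, we have $ds_j/dt=2\eta(\widehat F_j-\widehat F_0)/\varrho$. Consequently,
\[
\frac d{dt}\log\sqrt{p_j}=\frac\eta\varrho\big(\widehat F_j-\overline F\big),\qquad\frac d{dt}\log\varrho^{-1/\kappa}=\eta\Big(\frac{\overline F}\varrho-1\Big).
\]
The coefficients $B_j=\varrho^{-1/\kappa}\sqrt{p_j}$ thus satisfy
\[
\frac{dB_j}{dt}=\eta B_j\Big(\frac{\widehat F_j}\varrho-1\Big)=\eta\Big(\int_\Sp f\phi_j-B_j\Big).
\]
By Proposition~\ref{P1}(i), this is \eqref{Beq}. Since $f=\mathcal N_\Theta(v,v^1)/c_0$, Step~1 shows that $v$ solves \eqref{scaled}. The right-hand side of \eqref{scaled} is H\"older continuous, so $v\in C^2$. Finally, $v-B=O(\eta)$ and $\|B\|_2\geq2^{-1/\kappa}$. After decreasing $\eta_k$, we obtain \eqref{bounds} and \eqref{shadow}.
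\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We apply Propositions~\ref{P2} and \ref{P3} with $\varepsilon/2$ in place of $\varepsilon$. We use the trap $\mathcal K_\gamma$ and set $\tau(t)=\nu\vartheta(t)$. Then \eqref{follow} follows from \eqref{track} and \eqref{shadow}.

If $\gamma$ is periodic, then it has arbitrarily large periods. So there is $\varkappa\in[1/2,1]$ such that $\gamma(\varkappa\nu\,\cdot)$ has a period in $2\pi\mathbb N$. In this case, we use the trap of the curve $\gamma(\varkappa\,\cdot)$ and set $\tau(t)=\varkappa\nu\vartheta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We take $d=2$ and use a classical quadratic system having the unit circle as a limit cycle:
\[
\dot V_1=-V_2(2+V_1)-R,\qquad\dot V_2=V_1(2+V_1),\qquad\text{where }R:=V_1^2+V_2^2-1 .
\]
If $\vartheta$ is the polar angle, then $\dot\vartheta=2+\cos\vartheta+O(R)$ and $\dot R=-2V_1R$. Hence
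\[
\frac{dR}{d\vartheta}=-a(\vartheta)R+O(R^2),\qquad a(\vartheta):=\frac{2\cos\vartheta}{2+\cos\vartheta}.
\]
The mean of $a$ is $\mathbf L:=2-4/\sqrt3\neq0$. In the coordinate $\zeta=R\exp\int_0^\vartheta(a-\mathbf L)$, we get $d\zeta/d\vartheta=-\mathbf L\zeta+O(\zeta^2)$.

Let $\mathcal B=[-\varsigma,\varsigma]$ with $\varsigma$ small. For $\zeta\in C(\R;\mathcal B)$, the corresponding solution of \eqref{trapmap} is $O(\varsigma^2)$. By Lemma~\ref{L4} with $n=0$, the set $C(\R;\mathcal B)$ is a trap for some model. It contains the zero function. Since $N_*(2)=104$, Proposition~\ref{P3} gives a periodic solution $v$.

The compact sets $\Xi(\{0\}\times\mathcal B)$ and $\Xi(\{\pi\}\times\mathcal B)$ are disjoint, and $s(t)$ visits both. If $\varepsilon$ is small, then \eqref{shadow} shows that $v$ depends on $t$.
\end{proof}

\section{Symbolic dynamics at the singularity (Proof of Theorem~\ref{T2})}\label{S5}

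We apply Theorem~\ref{T1} with $n=1$ and $\varepsilon=1/40$. The set $\mathcal A$ is invariant under translations in $t$. It is compact in $C^1_{\rm loc}$ by interior elliptic estimates. For an element of $\mathcal A$, we define
\[
\mathfrak o(t):=\frac1{\|v(t,\cdot)\|_2}\int_\Sp v(t,\cdot)\,\phi_1 .
\]
Let $(a_l)_{l\in\mathbb Z}$ be a word with letters in $\{1/2,1\}$. Let $\psi$ be the function which, on each interval $[4l,4l+4]$, is the symmetric tent of height $\arcsin a_l$. The curve $\gamma=(\cos\psi,\sin\psi)$ is $1$-Lipschitz. So there is a solution in $\mathcal A$ with $|\mathfrak o-\gamma_1\circ\tau|\leq1/40$.

The word can be read from any continuous function $\mathfrak o$ with $|\mathfrak o-\gamma_1\circ\tau|\leq1/20$, without knowing the increasing homeomorphism $\tau$. Call \emph{pulse} a component of $\{\mathfrak o>1/4\}$ on which $\mathfrak o$ somewhere exceeds $2/5$. Each pulse lies within one tent. Within a tent, the set $\{\gamma_1\circ\tau>7/20\}$ is an interval on which $\mathfrak o>1/4$, and it contains the non-empty set $\{\mathfrak o>2/5\}$. So each tent carries exactly one pulse. Its letter is $1$ if and only if $\mathfrak o$ exceeds $3/4$ on that pulse.

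\medskip
{\bf (I)} A periodic word gives a discretely self-similar solution with non-constant $\mathfrak o$. Words with different minimal periods give functions $\mathfrak o$ that are not translates of one another.

\medskip
{\bf (II)} By Thue's theorem (see \cite{Lo}), there is a bi-infinite binary word in which no block occurs three times in a row. Let $v$ be the corresponding solution, and let $v(\cdot+t_i,\cdot)\to\overline v$. Choose $l_i\in\mathbb Z$ with $\tau(t_i)-4l_i\in[0,4)$. Along a subsequence, the words $(a_{l+l_i})_l$ converge to a word with the same property, which is therefore not periodic. The maps $\tau(\cdot+t_i)-4l_i$ converge, along a further subsequence, to an increasing homeomorphism. Hence the limit word can be read from $\overline v$, and $\overline v$ cannot be periodic in $t$.

\medskip
{\bf (III)} Since $\tau(0)=0$ and $\tau'\geq1/C$, the letters $a_0,\dots,a_{l-1}$ can be read on $[0,4Cl]$. Suppose that two words differ in one of these letters. Then their functions $\mathfrak o$ differ by more than $1/40$ somewhere on $[0,4Cl]$, because otherwise both words could be read there from the same function. As $\mathfrak o(0)$ is a uniformly continuous function on $\mathcal A$, we obtain $2^l$ orbits that are uniformly separated within time $4Cl$. The topological entropy is thus at least $(\log2)/(4C)$.\qed

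\section{The exponents $m=0$ and $m=2$ (Proof of Theorem~\ref{T4})}\label{S6}

We assume the hypotheses of Theorem~\ref{T4}. After a scaling, $v$ is a $C^2$ solution of \eqref{cyl} on $[0,\infty)\times\Sp$.

\begin{lemma}\label{L5}
The function $v$ is bounded.
\end{lemma}

\begin{proof}
Let $A\geq1+\max|v(0,\cdot)|$ and $T>0$. On $[0,T)$, we set
\[
\psi(t):=A-\log(1-t/T)\quad\text{if }m=2,\qquad\psi(t):=A\big(1+(T-t)^{-2/\kappa}\big)\quad\text{if }m=0 .
\]
If $v-\psi$ is positive somewhere, then it has a positive interior maximum. At that point, $v>\psi\geq A$, $v_t=\psi'>0$ and
\[
v^q(\psi'+\Theta v)^m\leq\psi''+2(\rho+\Theta)\psi'+\ell v .
\]
If $m=2$, then $\psi''=(\psi')^2$ and the right-hand side is at most $C(\psi'+\Theta v)^2$. If $m=0$, it is at most $CA^{-\kappa}v^q$. Here $C$ is independent of $A$ and $T$. Both cases are impossible for large $A$. Hence $v\leq\psi$, and letting $T\to\infty$ gives $v\leq A$. The same applies to $-v$.
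\end{proof}

We use the classical change of unknown for quadratic gradient terms (see \cite{KK}):
\[
V:=\Phi(v),\qquad\Phi(s):=\int_0^s\exp\Big(-\frac m2\,\frac{|r|^{q+1}}{q+1}\Big)\,dr .
\]
For both values of $m$, equation \eqref{cyl} becomes
\begin{equation}\label{Veq}
V_{tt}+\Delta_\Sp V+\mathfrak b\,V_t+\Phi'(v)\,v\,\big(\ell-\Theta^m|v|^\kappa\big)=0,\qquad\mathfrak b:=2(\rho+\Theta)-m\Theta|v|^\kappa .
\end{equation}
By Lemma~\ref{L5} and linear elliptic estimates, $V$ is bounded in $C^{2,\alpha}([1,\infty)\times\Sp)$ for some $\alpha>0$.

Let $\mathfrak M=\limsup_{t\to\infty}\max_\Sp|v(t,\cdot)|$. If $\mathfrak M=0$, then $v_t\to0$ by interpolation. Suppose that $\mathfrak M>0$. A suitable limit of translates of $v$ has modulus at most $\mathfrak M$ and attains this value. Evaluating the equation at such a point gives $\Theta^m\mathfrak M^\kappa\leq\ell$. In particular, $\ell>0$. For both values of $m$, it follows that
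\[
\liminf_{t\to\infty}\,\min_\Sp\mathfrak b\geq2(\rho+\Theta)-\frac{2\ell}\Theta=-\frac{2(\rho\Theta+\lambda)}\Theta>0 .
\]
The function
\[
\mathcal E(t):=\int_\Sp\Big[\frac{V_t^2-|\nabla_\Sp V|^2}2+\int_0^v\Phi'(s)^2\,s\,\big(\ell-\Theta^m|s|^\kappa\big)\,ds\Big]
\]
is bounded, and \eqref{Veq} gives $\mathcal E'=-\int_\Sp\mathfrak b\,V_t^2$. Hence $V_t\in L^2((1,\infty)\times\Sp)$. Since $V_t$ is uniformly continuous, it tends to zero uniformly on $\Sp$ as $t\to\infty$, and so does $v_t$.\qed

\end{document}
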